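\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\n}{\medskip\noindent}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bKH}{\mathbf{KH}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\uE}{\underline{E}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{A formula for the Whitehead group of an $n$-dimensional crystallographic group, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Once the order of the point group is inverted, the Whitehead group of a crystallographic group is the colimit of the Whitehead groups of its subgroups of rank at most three. We show that integrally there is no formula of this kind: even for a fixed point group, generating the Whitehead group may require subgroups whose rank is proportional to the dimension.
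\end{abstract}

\section*{Introduction}

Work on the lower algebraic $K$-theory of crystallographic groups goes back to Farrell and Hsiang \cite{FH}, and was continued by Connolly and Ko\'zniewski \cite{CK}, Farrell and Jones \cite{FJ}, L\"uck and Stamm \cite{LS} and Quinn \cite{Q}. Explicit answers were found by Pearson \cite{P} in dimension two and by Farley and Ortiz \cite{FO} for the split groups of dimension three. In \cite{AO}, Alves and Ontaneda prove that the Whitehead group of any 3-crystallographic group is the direct sum of the Whitehead groups of its maximal virtually infinite cyclic subgroups, one from each conjugacy class.

Here we determine how much of that formula survives in higher dimensions. The \emph{rank} of a finitely generated virtually abelian group is the rank of a free abelian subgroup of finite index, so the virtually cyclic groups are those of rank at most one. For $r\geq 0$ let
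$$\cW_r(\Gamma)=\colim_{G<\Gamma,\ \mathrm{rank}\,G\leq r}Wh(G),$$
the colimit being taken over inclusions and conjugations, and let $\kappa_r:\cW_r(\Gamma)\to Wh(\Gamma)$ be the natural map. Our result is the following.

\n{\bf Main Theorem:} {\it

\n{\bf (1)} Let $\Gamma$ be a crystallographic group, of any dimension, whose point group has order $m$. For every $r\geq3$ the map $\kappa_r$ induces an isomorphism
$$\cW_r(\Gamma)\otimes\Z[1/m]\cong Wh(\Gamma)\otimes\Z[1/m].$$

\n{\bf (2)} Let $p$ be an odd prime and $k\geq1$. There are a crystallographic group $\Gamma$ of dimension $4p^2(p-2)k+p+1$, with point group $\Z_2\times(\Z_p)^3$, and an epimorphism
$$Wh(\Gamma)\longrightarrow(\Z_p)^k$$
which vanishes on the image of $Wh(G)$ for every subgroup $G$ of rank less than $k$.

\n{\bf (3)} For every $r\geq2$ there is a crystallographic group for which $\kappa_r$ is not injective.}

\medskip
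Throughout, $\Z_q$ is the cyclic group of order $q$. The number three in (1) cannot be lowered, even rationally (see Section 5).

For a finite cyclic subgroup $C<\Gamma$, let $L_C$ be the group of translations in $\Gamma$ that commute with $C$. Write $\theta_1(C)$, $\theta_0(C)$ and $\theta_{-1}(C)$ for the subgroups of $Wh(C)[1/m]$, $\tilde K_0(\Z C)[1/m]$ and $K_{-1}(\Z C)[1/m]$ on which all transfers to proper subgroups vanish.

\n{\bf Corollary 1:} {\it Let $\Gamma$ and $m$ be as in {\rm (1)}. Then
$$Wh(\Gamma)\otimes\Z[1/m]\cong\bigoplus_{(C)}\ \bigoplus_{i=0}^{2}\Big(\textstyle\bigwedge^iL_C\otimes\theta_{1-i}(C)\Big)_{N_\Gamma C},$$
where $(C)$ runs over the conjugacy classes of finite cyclic subgroups and the subscript denotes coinvariants of the normalizer.}

\n{\bf Example:} Take $p=3$ in (2). We get crystallographic groups of dimension $n=36k+4$, all with the same abelian point group of order 54. In each of them, the subgroups of rank less than $(n-4)/36$ together generate a subgroup of index at least $3^k$ in the Whitehead group.

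\n{\bf Corollary 2:} {\it There are finitely generated groups $G$ of arbitrarily large rank, each having an abelian subgroup of index at most $54$, such that $Wh(G)$ is not generated by the Whitehead groups of the subgroups of infinite index.}

\medskip
Like the computation in \cite{AO}, our proofs rest on the Farrell--Jones Isomorphism Conjecture, which is a theorem for these groups. It expresses $K(\Z\Gamma)$ as a \emph{homotopy} colimit over the subgroups of rank at most one. Parts (2) and (3) say that this cannot be turned into an ordinary colimit by admitting subgroups of any bounded rank.

The rational form of Corollary 1 is due to L\"uck \cite{L}, and part (1) is obtained by a modest extension of his method. The main new result is (2). To prove it, we arrange that the incidences among the singular strata of $\R^n/\Gamma$ reproduce a configuration of four subspaces in a vector space over $\F_p$, of a kind familiar from the work of Gelfand and Ponomarev \cite{GP}. Negative $K$-theory then assigns a symmetric tensor to every element of $Wh(\Gamma)$. All the nonzero tensors that arise have large rank, whereas a subgroup of small rank can only produce tensors of small rank. The coefficients that carry the argument are Grothendieck groups of representations of finite subgroups; that these give rise to torsion for crystallographic groups was observed by Kropholler and Moselle \cite{KM}.

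We do not obtain a closed integral formula for $Wh(\Gamma)$. We also do not know whether (2) has an analogue for $p=2$, or whether the groups in (3) can be chosen with a fixed point group.

Section 1 collects the results from $K$-theory that we use. Section 2 contains the linear algebra. In Section 3 we construct the groups needed for (2) and describe their isotropy. In Section 4 we calculate the relevant terms $\cE^2_{i,j}$ of the spectral sequence. The results stated above are proved in Section 5.

\section{Preliminaries}

An \emph{$n$-crystallographic group} is a discrete cocompact group $\Gamma$ of isometries of $X=\R^n$. Its translations form a lattice $M$, and the finite group $\Gamma/M$ is its \emph{point group}. We give $X$ the structure of a $\Gamma$-CW complex. For every $G<\Gamma$ it is a model for the universal proper $G$-space $\uE G$.

The group $\cW_r(\Gamma)$ makes sense for any finitely generated virtually abelian $\Gamma$. It is the direct sum of the groups $Wh(G)$, $\mathrm{rank}\,G\leq r$, where $x\in Wh(G)$ is identified with its image in $Wh(G')$ under conjugation by $\gamma$ whenever $\gamma G\gamma^{-1}<G'$. Homomorphisms do not increase rank, so $\kappa_r$ is natural in $\Gamma$. In particular, if $\Delta$ is a retract of $\Gamma$, then the kernel of $\kappa_r$ for $\Delta$ is a direct summand of the kernel for $\Gamma$.

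We use the equivariant homology theories of Davis and L\"uck \cite{DL} with coefficients $\bK$, $\bKH$ and $\bW$. Their values on an orbit $G/S$ are, respectively, $K_j(\Z S)$, the homotopy $K$-groups $KH_j(\Z S)$, and the homotopy groups $Wh_j(S)$ of the cofiber of $BS_+\wedge\bK(\Z)\to\bK(\Z S)$. Thus $Wh_1=Wh$, $Wh_0=\tilde K_0$, and $Wh_j=K_j$ for $j<0$. There are natural maps $\bK\to\bKH$ and $\bK\to\bW$. Each theory has a natural spectral sequence whose term $\cE^2_{i,j}$ is the $i$-th Bredon homology with coefficients in the $j$-th coefficient group. If a normal subgroup $N$ acts freely on $Y$, then $H^G_*(Y)\cong H^{G/N}_*(Y/N)$, compatibly with the spectral sequences. See \cite{LR}.

\n{\bf Proposition 1.1:} {\it Let $G$ be finitely generated and virtually abelian.

\n{\bf (a)} If the orders of the finite subgroups of $G$ divide $m$, then the assembly map $H^G_*(\uE G;\bW)\to Wh_*(G)$ becomes an isomorphism after $m$ is inverted.

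\n{\bf (b)} The assembly map $H^G_*(\uE G;\bKH)\to KH_*(\Z G)$ is an isomorphism.}

\n{\bf Proof:} The Farrell--Jones Conjecture holds for $G$ with coefficients in any commutative ring \cite{Q}. By \cite{BL}, its validity for the polynomial rings over $\Z$ implies (b).

In (a) we may replace $\bW$ by $\bK$, because the two differ by a Borel homology theory, which does not distinguish $\uE G$ from a point. By the transitivity principle \cite{LR} we may assume that $G$ is virtually infinite cyclic. The assembly map is then injective, and its cokernel is a sum of at most two Farrell Nil groups of $\Z S$, where $S$ is a finite subgroup \cite{DKR}. These Nil groups vanish once $|S|$ is inverted; in fact they are killed by a power of $|S|$ \cite{CPT}. This proves the proposition.

\n{\bf Proposition 1.2:} (\cite[Ch.~XII]{B}, \cite{C}, \cite{W}) {\it Let $S$ be a finite group. Then $K_j(\Z S)=0$ for $j\leq-2$. If $S$ is abelian, then $K_j(\Z S)\to KH_j(\Z S)$ is an isomorphism for $j\leq-1$, and $K_{-1}(\Z S)$ is free abelian. In the abelian case this group is zero if $|S|$ is a prime power, and infinite cyclic if $S=\Z_6$.}

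\medskip
Suppose that $G$ is finitely generated and virtually abelian, with abelian finite subgroups. The lowest row of the spectral sequences for $\bK$ and $\bKH$ is then the same row $j=-1$. The edge homomorphism gives a map
$$K_1(\Z G)\to KH_1(\Z G)\cong H_1^G(\uE G;\bKH)\to H_2^G(\uE G;K_{-1}),$$
natural for injective homomorphisms. It kills each unit $\pm g$, since $\langle g\rangle$ has a universal proper space of dimension at most one. So it induces
$$\varepsilon_G:Wh(G)\longrightarrow H_2^G(\uE G;K_{-1}).$$
On classes assembled from $H_1^G(\uE G;\bK)$, the map $\varepsilon_G$ agrees with the edge homomorphism for $\bK$.

\n{\bf Lemma 1.3:} {\it Let $S$ be a finite abelian $p$-group, $p$ odd. There is a natural isomorphism}
$$K_{-1}(\Z[\Z_2\times S])\cong\cN(S):=K_0(\F_2S)\big/\Z\cdot[\F_2S].$$

\n{\bf Proof:} The ring $\Z[\Z_2\times S]$ is the fiber product of two copies of $\Z S$ over $\F_2S$. Hence there is an exact sequence
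$$K_0(\Z S)^2\to K_0(\F_2S)\to K_{-1}(\Z[\Z_2\times S])\to K_{-1}(\Z S)^2=0.$$
A projective $\Z S$-module has constant rank, and $\F_2S$ is a product of fields. So the image of the first map consists of the multiples of $[\F_2S]$. This proves the lemma.

\n{\bf Lemma 1.4:} {\it Let $S$ be a finite group whose order divides $m$, and let $-1\leq j\leq1$. Induction gives an isomorphism
$$\bigoplus_{(C)}\theta_j(C)_{N_SC}\cong Wh_j(S)[1/m],$$
the sum being over the conjugacy classes of cyclic subgroups of $S$.}

\n{\bf Proof:} The groups $Wh_j(-)[1/m]$ form a Mackey functor on the subgroups of $S$, and $|S|$ is invertible. Such a functor has a decomposition of the stated form with $C$ running over the conjugacy classes of \emph{all} subgroups \cite{T}. In particular $\theta_j(C)$ is isomorphic to the quotient of $Wh_j(C)[1/m]$ by the classes induced from proper subgroups. This quotient is zero for noncyclic $C$ by Swan's induction theorem \cite{S}, because $K_j(\Z C)$ is a Frobenius module over $G_0(\Z C)$. This proves the lemma.

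\section{Four subspaces}

Fix an odd prime $p$ and $k\geq1$. In this section all vector spaces are finite dimensional over $\F_p$.

Let $W$ have dimension $k$, and let $\tau$ be an endomorphism of $W$ with irreducible characteristic polynomial. If $k=1$, take $\tau=-1$. Put $U=W\oplus W^*$ and $\lambda=\tau\oplus\tau^*$. Then $\lambda$ and $\lambda-1$ are invertible, and every nonzero $\lambda$-invariant subspace of $U$ has dimension at least $k$. In $A=U\oplus U$ consider
$$B_1=U\oplus0,\quad B_2=0\oplus U,\quad B_3=\{(u,u)\},\quad B_4=\{(u,\lambda u)\}.$$
Any two of these subspaces are complementary in $A$.

Let $\tilde A$ be a vector space containing $A$. We call a function $f:\tilde A\to\F_p$ \emph{balanced} if it sums to zero over every coset of each of $B_1,\dots,B_4$. Its \emph{moment} is
$$\mu(f)=\sum_{a\in\tilde A}f(a)\,a\otimes a\ \in\ \tilde A\otimes\tilde A.$$
Let $\cQ$ be the space of symmetric tensors in $\tilde A\otimes\tilde A$ whose image in $(\tilde A/B_i)\otimes(\tilde A/B_i)$ is zero for $i=1,\dots,4$. The moment of a balanced function lies in $\cQ$.

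\n{\bf Lemma 2.1:} {\it We have $\cQ\subset A\otimes A$ and $\dim\cQ\geq k$. If $A'\subset\tilde A$ is a subspace of dimension less than $2k$, then $\cQ\cap(A'\otimes A')=0$.}

\n{\bf Proof:} Write $\tilde A=B_1\oplus B_2\oplus A''$. A tensor vanishes modulo $B_1$ and modulo $B_2$ exactly when it lies in $(B_1\otimes B_2)\oplus(B_2\otimes B_1)$. If it is symmetric, its two components are an element $s\in U\otimes U$ and the transpose $s^t$.

The quotient of $A$ by the graph of an endomorphism $\nu$ is given by $(u,v)\mapsto\nu u-v$. This sends our tensor to $-(\nu\otimes1)s-(1\otimes\nu)s^t$. Taking $\nu=1$ and $\nu=\lambda$, we identify $\cQ$ with the space of solutions of
$$s^t=-s,\qquad(\lambda\otimes1)s=(1\otimes\lambda)s.\eqno(*)$$
Let $\{w_l\}$ and $\{w_l^*\}$ be dual bases of $W$ and $W^*$. For each $\nu\in\F_p[\tau]$ the tensor $\sum_l(\nu w_l\otimes w_l^*-w_l^*\otimes\nu w_l)$ satisfies $(*)$, since $\nu$ commutes with $\tau$. Thus $\dim\cQ\geq k$.

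Let $s\neq0$ satisfy $(*)$, and let $U_s=\{(1\otimes\xi)s:\xi\in U^*\}$. We have $\lambda(1\otimes\xi)s=(1\otimes\xi\lambda)s$, so $U_s$ is $\lambda$-invariant and $\dim U_s\geq k$. The contractions of the corresponding element of $\cQ$ with linear forms on $\tilde A$ fill out $U_s\oplus U_s$. If that element lies in $A'\otimes A'$, then $A'\supset U_s\oplus U_s$ and $\dim A'\geq2k$. This proves the lemma.

\n{\bf Lemma 2.2:} {\it If a balanced function $f$ is supported in an affine subspace of dimension less than $2k$, then $\mu(f)=0$.}

\n{\bf Proof:} We have $\sum f(a)=0$. Also $\sum f(a)a$ vanishes modulo $B_1$ and modulo $B_2$, so it is zero. Hence, if $f$ is supported in $a_0+A'$,
$$\mu(f)=\sum f(a)\,(a-a_0)\otimes(a-a_0)\in A'\otimes A'.$$
Now apply Lemma 2.1. This proves the lemma.

\medskip
The next proof uses the finite difference argument known from the Darmois--Skitovich theorem in probability.

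\n{\bf Lemma 2.3:} {\it Every element of $\cQ$ is the moment of a balanced function.}

\n{\bf Proof:} Since $\cQ\subset A\otimes A$, and functions can be extended by zero, we may assume $\tilde A=A$. As $p$ is odd, every linear form on the symmetric tensors is given by a symmetric bilinear form $\beta$ on $A$. Suppose that $\beta$ kills the moments of all balanced functions. We must show that it kills $\cQ$.

The function $\varphi(a)=\beta(a,a)$ is orthogonal to every balanced function. By linear duality,
$$\varphi=\varphi_1+\varphi_2+\varphi_3+\varphi_4,$$
where $\varphi_i$ is constant on the cosets of $B_i$. Write $(D_bg)(a)=g(a+b)-g(a)$. If $b_i\in B_i$, then $D_{b_2}D_{b_3}D_{b_4}$ kills $\varphi,\varphi_2,\varphi_3,\varphi_4$, hence also $\varphi_1$. Each of $B_2,B_3,B_4$ maps onto $A/B_1$, so all third differences of $\varphi_1$ vanish. The same holds for every $\varphi_i$.

Therefore $D_aD_b\varphi_i$ is a constant $\beta_i(a,b)$. The identity $D_{a+a'}=D_a+D_{a'}+D_aD_{a'}$ shows that $\beta_i$ is bilinear. It factors through $A/B_i$ in both variables, so it kills $\cQ$. Finally $2\beta=\beta_1+\beta_2+\beta_3+\beta_4$. This proves the lemma.

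\section{A crystallographic group with prescribed isotropy}

We keep the notation of Section 2. Let $P=\Z_p\times\Z_p$, and let $H_1,\dots,H_{p+1}$ be its subgroups of order $p$. Put $B_i=A$ for $5\leq i\leq p+1$. A coset of $A$ is a union of cosets of $B_1$, so balanced functions sum to zero over the cosets of all the $B_i$.

\n{\bf Proposition 3.1:} {\it There is a faithful $\Z P$-lattice $M$ of rank $4p^2(p-2)k$ such that $\tilde A=H^1(P;M)$ is an $\F_p$-vector space containing $A$, and the kernel of the restriction $H^1(P;M)\to H^1(H_i;M)$ is $B_i$ for every $i$.}

\n{\bf Proof:} Let
$$T=\Big\{(t_i)\in B_1\oplus\dots\oplus B_{p+1}:\ \textstyle\sum t_i=0\Big\}.$$
Its dimension is $d=4(p-2)k$, and it projects onto each $B_i$.

Let $I$ be the augmentation ideal of $\F_pP$. For $S<P$ write $N_S$ for the sum of the elements of $S$. If $h$ generates $H_i$, then $N_{H_i}=(h-1)^{p-1}\in I^{p-1}$. The space $I^{p-1}/I^p$ is the $p$-dimensional space of forms of degree $p-1$ in two variables $x,y$. The classes of the $N_{H_i}$ are $y^{p-1}$ and $(x+cy)^{p-1}$, $c\in\F_p$, and by Vandermonde's determinant they span. Their sum is zero, because $\sum_iN_{H_i}=N_P\in I^{2p-2}\subset I^p$. Up to a scalar this is the only relation among them. Hence there is a linear map
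$$\rho:I^{p-1}\otimes T\to A,\qquad\rho(I^p\otimes T)=0,\qquad\rho(N_{H_i}\otimes t)=t_i,$$
and it is onto. Its kernel is a submodule of $\F_pP\otimes T$. Put $V=(\F_pP\otimes T)/\ker\rho$. Then $\rho$ identifies $A$ with a subspace of $V^P$, and
$$N_{H_i}V=B_i,\qquad N_PV=0.$$

Let $M$ be the kernel of an epimorphism $(\Z P)^d\to V$. It has finite index, so it is faithful and of rank $p^2d$. The exact cohomology sequence gives $H^1(S;M)=V^S/N_SV$ for all $S<P$, with restrictions induced by the inclusions of the fixed subspaces. Thus $H^1(P;M)=V^P$, and the kernel of the restriction to $H_i$ is $V^P\cap N_{H_i}V=B_i$. This proves the proposition.

\medskip
Let $\Gamma_0=M\rtimes P$, a crystallographic group acting on $X=M\otimes\R$. Its finite subgroups embed in $P$, and we call those that map onto $P$ \emph{complements}. The conjugacy classes of complements are indexed by $\tilde A=H^1(P;M)$.

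For $G<\Gamma_0$, the \emph{type} of a cell of $X/G$ is the image in $P$ of its isotropy group in $G$. This is well defined because $P$ is abelian. The type of a cell is contained in the types of its faces. Put $Y=X/\Gamma_0$. Let $Y_P$ be the subcomplex of cells of type $P$, and $Y_i$ the subcomplex of cells of type $H_i$ or $P$.

\n{\bf Lemma 3.2:} {\it

\n{\bf (a)} The components $Y(a)$ of $Y_P$ are indexed by the elements $a\in\tilde A$.

\n{\bf (b)} $Y(a)$ and $Y(a')$ lie in the same component of $Y_i$ if and only if $a-a'\in B_i$.

\n{\bf (c)} Let $G<\Gamma_0$ have rank $r$. The elements $a$ for which $Y(a)$ contains the image of a cell of $X/G$ of type $P$ lie in an affine subspace of $\tilde A$ of dimension at most $2r$.}

\n{\bf Proof:} Fix $S<P$. The fixed sets in $X$ of the finite subgroups of $\Gamma_0$ with image $S$ are nonempty affine subspaces. They are pairwise disjoint, because an isotropy group contains at most one such subgroup. So the components of their image in $Y$ correspond to the conjugacy classes of these subgroups. Taking $S=P$ gives (a).

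A complement is abelian and generates $\Gamma_0$ together with $M$. Hence the subgroups over $H_i$ of two complements are conjugate in $\Gamma_0$ if and only if they are conjugate by an element of $M$. This means that the two classes have the same restriction to $H_i$, and (b) follows from Proposition 3.1.

The elements $a$ in (c) are the classes of complements contained in $G$. The cocycles defining two such complements differ by a cocycle $P\to G\cap M$. A cocycle is determined by its values on two generators of $P$, so the group of cocycles $P\to G\cap M$ is generated by at most $2r$ elements. This proves the lemma.

\section{Calculation of the terms $\cE^2_{i,j}$}

\centerline{\large\bf Away from the order of the point group}
\medskip

In this part $\Gamma$ is an arbitrary crystallographic group, acting on $X$, with lattice $M$ and point group of order $m$. For $G<\Gamma$, Proposition 1.1 gives a spectral sequence
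$$\cE^2_{i,j}(G)=H_i^G\big(X;Wh_j[1/m]\big)\ \Longrightarrow\ Wh_{i+j}(G)[1/m].$$
It vanishes for $j\leq-2$, and it is natural for inclusions and conjugations. For a finite cyclic $C<G$ write $L_C(G)=L_C\cap G$.

\n{\bf Lemma 4.1:} {\it For $-1\leq j\leq1$ there is a natural isomorphism
$$\cE^2_{i,j}(G)\cong\bigoplus_{(C)}\Big(\textstyle\bigwedge^iL_C(G)\otimes\theta_j(C)\Big)_{N_GC},$$
where $(C)$ runs over the conjugacy classes of finite cyclic subgroups of $G$.}

\n{\bf Proof:} Induction defines a natural chain map
$$\bigoplus_{(C)}C_*(X^C)\otimes_{N_GC}\theta_j(C)\longrightarrow C_*^G\big(X;Wh_j[1/m]\big).$$
On the part belonging to an orbit of cells with isotropy $S$, this is the map of Lemma 1.4. So it is an isomorphism.

A translation that normalizes $C$ commutes with it, because $C\cap M=1$. Hence $N_GC/L_C(G)$ embeds in the point group, and taking its coinvariants is exact on $\Z[1/m]$-modules. The lattice $L_C(G)$ acts freely on the contractible space $X^C$ and trivially on $\theta_j(C)$. Passing to homology proves the lemma.

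\medskip
Let $\cA(G)$ be the following category. Its objects are the subgroups $C\times L$, with $C<G$ finite cyclic and $L<L_C(G)$ of rank at most three. Its morphisms are the conjugations by elements of $G$ that carry $C$ into $C'$ and $L$ into $L'$.

\n{\bf Lemma 4.2:} {\it For $-1\leq j\leq1$ the map
$$\colim_{\cA(G)}\cE^2_{i,j}(C\times L)\longrightarrow\cE^2_{i,j}(G)$$
is onto if $i\leq3$, and bijective if $i\leq2$.}

\n{\bf Proof:} By Lemma 4.1, $\cE^2_{i,j}(C\times L)=\bigoplus_{D<C}\bigwedge^iL\otimes\theta_j(D)$. The summand indexed by $D$ is the isomorphic image of the corresponding summand for $D\times L$. Hence the colimit is
$$\bigoplus_{(D)}\Big(\big(\colim_L\textstyle\bigwedge^iL\big)\otimes\theta_j(D)\Big)_{N_GD},$$
where $L$ runs over the subgroups of $L_D(G)$ of rank at most three, ordered by inclusion. Each standard generator of $\bigwedge^iL_D(G)$ involves $i$ vectors, and each standard relation involves at most $i+1$. Comparison with Lemma 4.1 proves the lemma.

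\n{\bf Proposition 4.3:} {\it For every $G<\Gamma$ we have $\cE^2_{i,j}(G)=\cE^\infty_{i,j}(G)$ when $i+j=1$, and}
$$\colim_{\cA(G)}Wh(C\times L)[1/m]\cong Wh(G)[1/m].$$

\n{\bf Proof:} For $C\times L$ we may use $X^C$ in place of $X$ and divide by $L$. The spectral sequence becomes the Atiyah--Hirzebruch spectral sequence of the torus $BL$, with coefficients in the Whitehead spectrum of $C$ localized at $1/m$. A torus is stably a wedge of spheres, so this spectral sequence collapses.

By Lemma 4.2, it follows that $\cE^2_{i,j}(G)$ consists of permanent cycles when $i\leq3$ and $j\leq1$. The differentials that could affect total degree one start at $(2,-1)$, $(2,0)$ or $(3,-1)$. This gives the first assertion.

Thus $Wh(G)[1/m]$ has a natural filtration $0=\Phi_{-1}\subset\Phi_0\subset\Phi_1\subset\Phi_2$ with quotients $\cE^2_{i,1-i}$. For $i=0,1,2$ we have a diagram with exact rows, in which the colimits are taken over $\cA(G)$:
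$$\begin{array}{ccccccccc}
&&\colim\Phi_{i-1}&\to&\colim\Phi_i&\to&\colim\cE^2_{i,1-i}&\to&0\\[2pt]
&&\downarrow&&\downarrow&&\downarrow\\[2pt]
0&\to&\Phi_{i-1}(G)&\to&\Phi_i(G)&\to&\cE^2_{i,1-i}(G)&\to&0.
\end{array}$$
The right vertical arrow is bijective by Lemma 4.2. By induction on $i$, so is the middle one. This proves the proposition.

\bigskip
\centerline{\large\bf The lowest row modulo $p$}
\medskip

We return to the group $\Gamma_0$ of Section 3. For $G<\Gamma_0$, let $C_*(G)$ be the Bredon chain complex of the $(\Z_2\times G)$-space $X$ with coefficients $K_{-1}$, where $\Z_2$ acts trivially. By Lemma 1.3, a chain assigns an element of $\cN(S)$ to each oriented cell of $X/G$ of type $S$, almost all of these being zero. The boundary is given by incidence numbers and induction of modules. The chain groups are free abelian by Proposition 1.2. Cells of trivial type contribute nothing, since $\cN(1)=0$. Put $\bar C_*(G)=C_*(G)\otimes\F_p$.

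The dimension of a module defines a map $\dim:\cN(H_i)\otimes\F_p\to\F_p$. For $z\in\bar C_*(G)$, let $d_iz$ be the ordinary $\F_p$-chain of $X/G$ whose coefficient on a cell $\sigma$ is $\dim z_\sigma$ if $\sigma$ has type $H_i$, and zero otherwise. A cell of type $H_i$ can be a face only of cells of type $H_i$ or $1$, and its own faces have type $H_i$ or $P$. Therefore
$$\partial d_iz-d_i\partial z\ \text{ is supported on cells of type }P.\eqno(**)$$

For a cycle $z\in\bar C_1(\Gamma_0)$ and $a\in\tilde A$, define $f_{i,z}(a)$ to be the sum of the coefficients of $\partial d_iz$ over the vertices of $Y(a)$. Adding a 1-chain of $Y_P$ to $d_iz$ would not change this sum. So, by $(**)$, the function $f_{i,z}$ depends only on the homology class of $z$.

\n{\bf Lemma 4.4:} {\it The function $f_z=f_{i,z}$ does not depend on $i$. The map $z\mapsto f_z$ is an epimorphism from $H_1(\bar C_*(\Gamma_0))$ onto the space of balanced functions on $\tilde A$.}

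\n{\bf Proof:} Fix $a$. Let $x_i\in\cN(H_i)\otimes\F_p$ be the sum of the coefficients of $z$ on the edges of type $H_i$, each counted with its total incidence number with the vertices of $Y(a)$. Then $f_{i,z}(a)=\dim x_i$. Summing the equation $\partial z=0$ over the vertices of $Y(a)$, we obtain
$$\sum_i\Ind_{H_i}^Px_i=0\quad\text{in }\cN(P)\otimes\F_p.$$
For each $l$, the rule $E\mapsto\dim E^{H_l}$ defines a homomorphism $\cN(P)\to\F_p$, since $\F_2P$ is semisimple and $(\F_2P)^{H_l}$ has dimension $p$. It sends $\Ind_{H_i}^Px$ to $\dim x$ if $i\neq l$, and to zero if $i=l$. Hence $\sum_{i\neq l}f_{i,z}(a)=0$. So $f_{l,z}=\sum_if_{i,z}$ for every $l$, which is the first assertion.

The chain $d_iz$ lies in $Y_i$, so its boundary sums to zero over each component of $Y_i$. By $(**)$ this boundary is supported in $Y_P$. Lemma 3.2(b) now shows that $f_z$ is balanced.

Conversely, let $f$ be balanced, and choose a vertex $v_a$ in each $Y(a)$. By Lemma 3.2(b) there are ordinary $\F_p$-chains $c_i$ in $Y_i$ with $\partial c_i=\sum_af(a)v_a$. Let $z_i\in\bar C_1(\Gamma_0)$ be obtained by multiplying the coefficients of $c_i$ by the class of the trivial module $\F_2$ on edges of type $H_i$, and by the class of $\F_2[P/H_i]$ on edges of type $P$. For $z=\sum_iz_i$ we get
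$$\partial z=\sum_af(a)\,v_a\cdot\sum_i\big[\F_2[P/H_i]\big].$$
Comparing Brauer characters shows that $\sum_i[\F_2[P/H_i]]=[\F_2P]+p[\F_2]$, which is zero in $\cN(P)\otimes\F_p$. Thus $z$ is a cycle. Since $d_iz$ differs from $c_i$ by a chain of $Y_P$, we have $f_z=f$. This proves the lemma.

\n{\bf Lemma 4.5:} {\it Let $G<\Gamma_0$ have rank less than $k$. If $z$ is the image of a cycle $w\in\bar C_1(G)$, then $\mu(f_z)=0$.}

\n{\bf Proof:} Under $X/G\to Y$, an edge of type $H_1$ goes to an edge of type $H_1$ or $P$. The edges lying over an edge of type $H_1$ have type $H_1$ or $1$. So $d_1z$ differs from the image of $d_1w$ by a chain of $Y_P$. By $(**)$, $\partial d_1w$ is supported on vertices of $X/G$ of type $P$. Lemma 3.2(c) then shows that $f_z$ is supported in an affine subspace of dimension less than $2k$, and Lemma 2.2 applies. This proves the lemma.

\medskip
It remains to carry these classes into a Whitehead group. Let $\zeta$ be a primitive $p$-th root of unity, and let $\pi=\Z[\zeta]\rtimes\Z$, where a generator of $\Z$ acts as multiplication by $\zeta$. This is a torsion-free $p$-crystallographic group with point group $\Z_p$, and $H_1(\pi)\cong\Z_p\oplus\Z$. Choose $\eta\in H_1(\pi)$ of order $p$ and $\psi\in H^1(\pi;\F_p)$ with $\psi(\eta)=1$.

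For $G<\Gamma_0$ put $\Delta_G=\Z_2\times G\times\pi$. The space $X\times\R^p$ is a model for $\uE\Delta_G$, and its Bredon chain complex with coefficients $K_{-1}$ is $C_*(G)\otimes C_*(B\pi)$. Composing $\varepsilon$ with the slant product with $\psi$, we obtain a map, natural for inclusions of subgroups $G$,
$$\alpha_G:Wh(\Delta_G)\to H_2\big(C_*(G)\otimes C_*(B\pi)\big)\to H_1(\bar C_*(G)).$$

\n{\bf Lemma 4.6:} {\it The map $\alpha_G$ is onto.}

\n{\bf Proof:} For a CW complex $Z$ with trivial action, put $h_*(Z)=H_*^{\Z_2\times G}(X\times Z;\bK)$. This is a homology theory in $Z$. The edge homomorphisms
$$e:h_{q-1}(Z)\to H_q\big(C_*(G)\otimes C_*(Z)\big)$$
form a transformation of homology theories. Since $\pi$ acts freely on $\R^p$, we have $h_1(B\pi)\cong H_1^{\Delta_G}(\uE\Delta_G;\bK)$. It is therefore enough to show that $e$, followed by the slant product with $\psi$, maps $\tilde h_1(B\pi)\cong\tilde h_2(\Sigma B\pi)$ onto $H_1(\bar C_*(G))$.

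Take $Z=S^2\cup_pe^3$. By the Hurewicz theorem $\pi_2(\Sigma B\pi)\cong H_1(\pi)$, so $\eta$ extends to a map $g:Z\to\Sigma B\pi$. The class $\psi$ pulls back to a generator of $H^2(Z;\F_p)$. As $C_*(G)$ is free, the slant product with this generator is an isomorphism
$$H_3\big(C_*(G)\otimes\tilde C_*(Z)\big)\cong H_1(\bar C_*(G)).$$
The group on the left is the term $\cE^2_{3,-1}$ for the pair $X\times(Z,\mathrm{pt})$. This pair has no cells in dimensions zero and one, so all differentials leaving that term vanish. Hence $e$ maps $\tilde h_2(Z)$ onto it. Naturality with respect to $g$ proves the lemma.

\section{Proof of the Results}

\n{\bf Proof of the Main Theorem.}

\n{\bf (1)} For $r\geq3$ consider the maps
$$\colim_{\cA(\Gamma)}Wh(C\times L)[1/m]\longrightarrow\cW_r(\Gamma)[1/m]\stackrel{\kappa_r}{\longrightarrow}Wh(\Gamma)[1/m].$$
The composite is bijective, by Proposition 4.3 for $\Gamma$. The first map is onto, by the same proposition for the subgroups of rank at most $r$. So both maps are bijective.

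\n{\bf (2)} Let $D_\infty=\Z\rtimes\Z_2$ act on the line in the usual way, and put
$$\Gamma=D_\infty\times\Gamma_0\times\pi.$$
This is a crystallographic group of dimension $1+4p^2(p-2)k+p$, with point group $\Z_2\times P\times\Z_p$. It retracts onto $\Delta_{\Gamma_0}$. Define $\Theta$ to be the composite
$$Wh(\Gamma)\longrightarrow Wh(\Delta_{\Gamma_0})\stackrel{\alpha_{\Gamma_0}}{\longrightarrow}H_1(\bar C_*(\Gamma_0))\longrightarrow\cQ,$$
where the last map is $z\mapsto\mu(f_z)$. The first map is onto because it is induced by a retraction. The second is onto by Lemma 4.6, and the third by Lemmas 4.4 and 2.3.

Let $G'<\Gamma$ have rank less than $k$, and let $G$ be its projection to $\Gamma_0$. The retraction sends $G'$ into $\Delta_G$, and $G$ has rank less than $k$. By the naturality of $\alpha$ and Lemma 4.5, $\Theta$ vanishes on the image of $Wh(G')$. By Lemma 2.1 there is an epimorphism $\cQ\to(\Z_p)^k$, and its composite with $\Theta$ is the required map.

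\n{\bf (3)} Let $B$ be a finitely generated, torsion-free, virtually abelian group, and put $B^+=\Z_6\times\Z\times B$. Identify $K_{-1}(\Z[\Z_6])$ with $\Z$. Then $\varepsilon$ gives a natural map
$$u_B:Wh(B^+)\to H_2(\Z\times B)\to H_1(B).$$

\n{\bf Claim:} {\it The map $u_B$ has an additive section $s_B$ which is natural for inclusions.}

\n{\bf Proof of the Claim:} Let $h'_*$ be the homology theory with coefficient spectrum $\bK(\Z[\Z_6])$, and let $Z$ be a classifying space for $B$. Then $H_1^{B^+}(\uE B^+;\bK)=h'_1(S^1\times Z)$, which contains $\tilde h'_1(\Sigma Z)$ as a natural summand. Represent an element of $H_1(B)\cong\pi_2(\Sigma Z)$ by a map $S^2\to\Sigma Z$. Take the image of the generator of $\tilde h'_1(S^2)=K_{-1}(\Z[\Z_6])$, and apply the assembly map. This defines $s_B$. The edge homomorphism recovers the Hurewicz image of the map of $S^2$, which proves the claim.

\medskip
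Choose a prime $p>r+1$. Let $F$ be free on two generators $\gamma,\delta$, and let $N$ be the kernel of the standard epimorphism $F\to\Z_p\times\Z_p$. Then $\Pi=F/[N,N]$ is a torsion-free crystallographic group with point group $\Z_p\times\Z_p$ \cite{AK}.

Let $B<\Pi$ have rank at most $r$. There is no element of order $p$ in $GL_r(\Z)$, so the translations of $B$ are central in $B$. By Schur's theorem $[B,B]$ is finite, hence trivial. The map $\Pi\to\Z_p\times\Z_p$ factors through the Heisenberg group of order $p^3$, since $N$ maps to the center of that group. As $B$ is abelian, its image in $\Z_p\times\Z_p$ is therefore cyclic.

Define $\chi:\Pi\to\F_p$ as follows: an element with image $(x,y)\in\Z_p\times\Z_p$ is sent to $x$ if $y=0$, and to $0$ otherwise. This function is invariant under conjugation, and by the last paragraph it is a homomorphism on each subgroup of rank at most $r$. If $G<\Pi^+$ has rank at most $r$ and projects onto $B<\Pi$, we may form
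$$Wh(G)\to Wh(B^+)\stackrel{u_B}{\longrightarrow}H_1(B)=B\stackrel{\chi}{\longrightarrow}\F_p.$$
These maps are compatible with inclusions and conjugations, so they define a homomorphism $\cW_r(\Pi^+)\to\F_p$.

For $g\in\Pi$ the group $\langle g\rangle^+$ has rank at most two. Thus
$$s_{\langle\gamma\rangle}(\gamma)+s_{\langle\delta\rangle}(\delta)-s_{\langle\gamma\delta\rangle}(\gamma\delta)$$
is an element of $\cW_r(\Pi^+)$. It is nonzero, because $\chi(\gamma)+\chi(\delta)-\chi(\gamma\delta)=1$. It lies in the kernel of $\kappa_r$, because $s_\Pi$ is additive. Finally, $\Pi^+$ is a retract of the crystallographic group $(\Z^2\rtimes\Z_6)\times\Z\times\Pi$, where $\Z_6$ acts by rotations of the hexagonal lattice. This proves the Main Theorem.

\n{\bf Proof of Corollary 1:} By Proposition 4.3 and Lemma 4.1, the terms with $i=0,1,2$ are the successive quotients of the filtration $\Phi_0\subset\Phi_1\subset\Phi_2$ of $Wh(\Gamma)[1/m]$. The projections $C\times L\to C$ are compatible with the morphisms of $\cA(\Gamma)$, so they define a retraction of $\Phi_2$ onto $\Phi_0$. The quotient $\Phi_2/\Phi_1$ is a projective $\Z[1/m]$-module, because $K_{-1}(\Z C)$ is free abelian and $N_\Gamma C$ acts through a group whose order divides $m$. Hence the filtration splits.

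\n{\bf Remark:} Part (1) fails for $r=2$. Let $\Delta=\Z_6\times\Z^3$, and let $L$ run over the direct summands of rank two of $\Z^3$. A subgroup of rank two of $\Z^3$ lies in exactly one such $L$, and subgroups of smaller rank have $H_2=0$. So the maps $\varepsilon$ define a homomorphism $\cW_2(\Delta)\to\bigoplus_LH_2(L)$, which is onto by the Claim. Thus $\cW_2(\Delta)$ has infinite rank. But $\Delta$ is a retract of the crystallographic group $(\Z^2\rtimes\Z_6)\times\Z^3$, whose Whitehead group has finite rank by Corollary 1.

\n{\bf Proof of Corollary 2:} Take $\Gamma$ as in part (2) with $p=3$. Among the subgroups $G<\Gamma$ for which $Wh(G)\to Wh(\Gamma)\to(\Z_3)^k$ is nonzero, choose one of least rank. This rank is at least $k$, and the translations of $G$ have index at most 54. Every subgroup of infinite index in $G$ has smaller rank, so its Whitehead group maps to zero in $(\Z_3)^k$. These Whitehead groups therefore do not generate $Wh(G)$.

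\end{document}
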